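\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Large doubly Cabibbo suppressed charm amplitudes\\ with symmetry protected meson mixing}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a class of renormalizable models in which a scalar, either a diquark or a weak doublet, couples to one left-handed quark doublet and to $u_R$ and $d_R$. It contributes to $D^0\to K^+\pi^-$ at tree level. To all orders in perturbation theory, its phase enters $D^0-\overline{D^0}$ mixing only together with $m_d$, and $K^0-\overline{K^0}$ mixing only together with $m_u$. The non-perturbative charm-exchange contribution to kaon mixing vanishes in the chiral limit. A colourless doublet of 200 GeV gives an amplitude of strength $10^{-2}G_F$, with short-distance mixing $x\sim10^{-4}$, and lies below the present dijet limits. This is a counterexample to the classification according to which only a right-handed diquark can have such an effect. A second choice of couplings allows a maximal phase and a CP asymmetry of up to 1\%. We estimate that a quark condensate contribution to $\varepsilon$ prevents much larger asymmetries.
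\end{abstract}

\section{Introduction}

The doubly Cabibbo suppressed (DCS) decay $D^0\to K^+\pi^-$ is one of the main tools for measuring $D^0-\overline{D^0}$ mixing. Its Standard Model (SM) amplitude is small and has no appreciable weak phase. Analyses usually assume that New Physics leaves this amplitude unchanged. The latest LHCb combination takes it to conserve CP, and loses sensitivity to the dispersive mixing phase when this assumption is released \cite{comb}. To compete with the SM, a new interaction needs an effective strength
\begin{equation}\label{target}
G_N\approx10^{-2}G_F ,
\end{equation}
which is one fifth of $G_F|V_{cd}V_{us}|$.

Bergmann and Nir \cite{BN} surveyed the tree-level mediators. They concluded that only a colour-triplet scalar coupled to right-handed quarks can reach (\ref{target}). D'Ambrosio and Gao \cite{DG} then proposed diquark models with $LL$, $RR$ and $LR$ chiral structures, which reach it without tree-level mixing. They also suggested that the $LR$ structure might explain the $\Delta I=1/2$ rule. Their example controlled the box diagrams by a texture and left $x\sim10^{-3}-10^{-2}$, as large as the value now measured. It used a 300 GeV triplet, which searches for pairs of dijet resonances have since excluded \cite{pair}. The largest effect we know of in later work is that of Ref.~\cite{DFR}. There a charged Higgs boson shifts the colour-allowed amplitude by up to about 2\% and gives asymmetries of up to $5\cdot10^{-3}$.

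Here we show that (\ref{target}) can be reached under present constraints, with the mixing controlled by symmetries at every loop order. We keep the $LR$ operator of Ref.~\cite{DG}, but find that its best source is a colourless doublet. The model-independent argument of Ref.~\cite{BN} misses this case because it treats one quark bilinear at a time, whereas our doublet couples to two different ones.

Several ingredients are known. Chiral flavour symmetries were used to protect diquarks in Ref.~\cite{GGS}. Doublets coupled to $u_R$ and to a single left-handed doublet were applied to singly Cabibbo suppressed decays in Ref.~\cite{HN}, and aligned doublets with large light-quark couplings were studied in Ref.~\cite{EHM}. The selection rules and the chiral-limit statements below are derived. The hadronic amplitudes are estimates, based on factorization or on power counting.

\section{Charm phenomenology}

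We write the DCS amplitude as
\begin{equation}
A(D^0\to K^+\pi^-)=A_{\rm SM}\left[1+r\,e^{i(\delta+\phi)}\right],
\end{equation}
where $\delta$ is a strong phase and $\phi$ a weak one. The strength (\ref{target}) corresponds to $r\approx0.2$. The direct CP asymmetry is
\begin{equation}\label{AD}
A_D=\frac{-2r\sin\delta\sin\phi}{1+2r\cos\delta\cos\phi+r^2}.
\end{equation}
For the ratio $R_D$ of the DCS to the Cabibbo favoured (CF) rate, and for the asymmetry, LHCb finds \cite{WS}
\begin{equation}\label{data}
R_D=(3.431\pm0.020)\cdot10^{-3},\qquad A_D=(-7.1\pm6.0)\cdot10^{-3}.
\end{equation}
The SM value of $R_D$ depends on $SU(3)$ breaking, which is not known well enough to exclude $r=0.2$.

The mixing parameters $x_{12}=2|M_{12}|/\Gamma$ and $y_{12}=|\Gamma_{12}|/\Gamma$ and their phases are \cite{comb}
\begin{equation}\label{mix}
\begin{array}{ll}
x_{12}=(4.2^{+0.4}_{-0.5})\cdot10^{-3},& \phi^M=(4^{+11}_{-10})\ {\rm mrad},\\[1mm]
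y_{12}=(6.18^{+0.17}_{-0.18})\cdot10^{-3},& \phi^\Gamma=(19^{+23}_{-24})\ {\rm mrad}.
\end{array}
\end{equation}

No model can decouple the decay from the mixing completely. The states $K^\pm\pi^\mp$ contribute to $\Gamma_{12}$ through the product of the CF and DCS amplitudes. Changing the latter shifts $\Gamma_{12}/\Gamma$ by up to
\begin{equation}\label{floor}
2\,{\cal B}(D^0\to K^-\pi^+)\sqrt{R_D}\;r\approx5\cdot10^{-3}\,r .
\end{equation}
Other channels add terms of unknown sign, and a similar shift is expected in $M_{12}$. These long-distance effects are common to all models with a given $r$. Our aim is to keep the short-distance contributions below them.

\section{Theory}

Consider an operator with the fields $\bar u,\bar d,c,s$. Joined to a $W$, it gives a $\Delta S=2$ amplitude when its $u$ and $c$ lines are closed, and a $\Delta C=2$ amplitude when its $d$ and $s$ lines are closed (compare Refs.~\cite{BN,IKLP}). Each right-handed field on a closed line costs a factor of its mass. This rule suppresses both amplitudes by a first-generation mass only if the operator contains $\bar u_R\bar d_R$. Lorentz invariance then leaves $c_Rs_R$ or $c_Ls_L$. In the first case the $\Delta S=2$ amplitude is proportional to $m_um_c$. In the second the factor $m_c$ is absent, so we choose the second.

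Let $Q=(U_L,D_L)$ be one combination of the left-handed doublets. We shall use
\begin{equation}
Q_s=\Big(\sum_iV_{is}^*u_{iL},\;s_L\Big)\qquad{\rm or}\qquad Q_c=\Big(c_L,\;\sum_jV_{cj}d_{jL}\Big).
\end{equation}
There are two gauge invariant operators with the fields $\bar u_R\bar d_RQQ$:
\begin{eqnarray}
O_S&=&(\bar u_RD_L)(\bar d_RU_L)-(\bar u_RU_L)(\bar d_RD_L),\\
O_T&=&(\bar u_R\sigma^{\mu\nu}D_L)(\bar d_R\sigma_{\mu\nu}U_L)-(\bar u_R\sigma^{\mu\nu}U_L)(\bar d_R\sigma_{\mu\nu}D_L).
\end{eqnarray}
Each bracket is a colour singlet, and $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. Both operators are antisymmetric under $u_R\leftrightarrow d_R$.

A boson that generates them at tree level couples either to $QQ$ and $u_Rd_R$, or to $\bar Qu_R$ and $\bar Qd_R$. In both cases it is a scalar. In the first case it is a weak singlet, so Fermi statistics for $QQ$ makes it a colour triplet. In the second it is a weak doublet, and a colour singlet or octet. There are thus exactly three mediators $X$, in agreement with the general dictionary of Ref.~\cite{dict}. Their couplings are
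\begin{eqnarray}
{\cal L}_\chi&=&-\epsilon^{\alpha\beta\gamma}\chi_\alpha\left(h_u^*\,Q_\beta^TC\,i\tau_2Q_\gamma+h_d\,u_{R\beta}^TCd_{R\gamma}\right)+h.c.,\label{Lchi}\\
{\cal L}_\Phi&=&-h_u\,\bar Q\tilde\Phi u_R-h_d\,\bar Q\Phi d_R+h.c.,\label{Lphi}
\end{eqnarray}
with $\tilde\Phi=i\tau_2\Phi^*$, and with $\Phi\to\Phi^AT^A$ for the octet.

We assume that $X$ has no vacuum value and that the potential is invariant under its rephasing. This excludes the terms $H^\dagger\Phi$ and $(H^\dagger\Phi)^2$. We also assume that these are the only Yukawa couplings of $X$ at the scale of its mass $M$, in the basis where the loop-corrected quark mass matrices are diagonal. The stability of this alignment is examined in Section 4.3.

We now derive the selection rules. The Lagrangian is invariant under
\begin{equation}
u_R\to e^{i\alpha}u_R,\qquad d_R\to e^{i\beta}d_R,\qquad X\to e^{i\gamma}X,
\end{equation}
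provided that $h_u$, $h_d$ and the SM Yukawa couplings $y_u$, $y_d$ transform as spurions. Anomalies do not affect this statement in perturbation theory. In all three models $h_u$ and $h_d$ have opposite charges under $\gamma$, and
\begin{equation}
\kappa\equiv\frac{h_u^*h_d^*}{M^2}\to e^{i(\alpha+\beta)}\kappa,\qquad y_u\to e^{-i\alpha}y_u,\qquad y_d\to e^{-i\beta}y_d .
\end{equation}

Take any term, at any loop order, in the coefficient of an operator made of SM fields. Invariance under $\gamma$ forces its dependence on the new couplings to be $\kappa^n$ times powers of $|h_u|^2$ and $|h_d|^2$. Here negative $n$ denotes $(\kappa^*)^{|n|}$. Let $N_u$ be the number of fields $\bar u_R$ in the operator minus the number of fields $u_R$, and define $N_d$ likewise. Invariance under $\alpha$ and $\beta$ then requires at least the factor
\begin{equation}\label{rule}
\kappa^n\;m_u^{|n-N_u|}\;m_d^{|n-N_d|}.
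\end{equation}
The counterterms that keep the masses diagonal and remove $H-\Phi$ mixing cancel such terms, so they obey the same rule. The new phase appears only for $n\ne0$. There are three consequences.

(i) A $\Delta C=2$ four-quark operator has $N_d=0$. Every term in its coefficient that involves the new phase is therefore proportional to $m_d^{|n|}$.

(ii) A $\Delta S=2$ four-quark operator has $N_u=0$, so the corresponding factor is $m_u^{|n|}$. For $|n|=1$ the accompanying scale is $m_s$, $m_d$ or a derivative, and never a single power of $m_c$. To see this, reverse the signs of all left-handed quarks, of all SM Yukawa couplings and, in (\ref{Lphi}), of $\Phi$. This is a symmetry. A dimension-six operator has an even number of left-handed fields, so its coefficient has an even number of SM Yukawa couplings. Those of $c$, $b$ and $t$ occur in pairs, since $c_R$, $b_R$ and $t_R$ appear neither in the operator nor in (\ref{Lchi}) and (\ref{Lphi}). An odd power of $y_u$ thus needs a factor $y_d$ or $y_s$.

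(iii) For $Q=Q_c$, the phase drops out of all operators with at most four light quark fields when $y_u$ and the down-type Yukawa matrix $Y_d$ vanish. In this limit a common rephasing of $Q_c$ and $c_R$ is a further symmetry, under which $\kappa$ carries two units. An operator with $n=1$ must then contain $\bar u_R\bar d_R$ and two fields from $Q_c$ or $c_R$. Without charm the only candidate is $\bar u_R\bar d_RD_LD_L$, which is electrically charged. Larger $|n|$ needs more fields. The operator $\bar u_R\bar d_Ru_LD_L$, for example, arises only through a loop containing $|(Y_dY_d^\dagger)_{uc}|<10^{-7}$. This protects $\varepsilon'$ and the neutron electric dipole moment.

These statements hold for all three mediators. The coloured ones must be heavy because of QCD pair production, so from now on we take the colourless doublet, with degenerate components.

\section{Phenomenological analysis}

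\subsection{DCS decays and $D^0-\overline{D^0}$ mixing}

In (\ref{Lphi}) the fields $\Phi^0$ and $\Phi^+$ couple to $h_u^*\bar u_RU_L+h_d\bar D_Ld_R$ and $-h_u^*\bar u_RD_L+h_d\bar U_Ld_R$ respectively. Integrating them out gives
\begin{equation}\label{Heff}
{\cal H}=(\kappa\,O_S+h.c.)-\sum_{q=u,d}\frac{|h_q|^2}{M^2}\left[(\bar U_Lq_R)(\bar q_RU_L)+(\bar D_Lq_R)(\bar q_RD_L)\right].
\end{equation}
There is no $\Delta C=2$ or $\Delta S=2$ term, because $\Phi^0$ is a complex field and couples to neither $c_R$ nor $s_R$. The first term contains the DCS transition, with $\Delta I=0$.

The one-loop anomalous dimension matrix of $(O_S,O_T)$ follows by antisymmetrizing eq.~(72) of Ref.~\cite{ABG}, whose tensor operators have the opposite sign. In units of $\alpha_s/4\pi$ it is
\begin{equation}
\hat\gamma=\begin{pmatrix}-22&5/6\\-8&-2/3\end{pmatrix},\qquad\gamma_\pm=\frac{-34\pm2\sqrt{241}}{3}.
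\end{equation}
With five flavours and $\eta=\alpha_s(M)/\alpha_s(\mu)$, the coefficients are
\begin{eqnarray}
C_S&=&\kappa\left(1.015\,\eta^{-1.414}-0.015\,\eta^{-0.064}\right),\\
C_T&=&-0.040\,\kappa\left(\eta^{-1.414}-\eta^{-0.064}\right).
\end{eqnarray}
For $M=200$ GeV and $\mu=2$ GeV we have $\eta=0.35$, so $C_S=4.46\,\kappa$ and $C_T=-0.135\,\kappa$. After a Fierz rearrangement, the colour-singlet product $(\bar u_Rs_L)(\bar d_Rc_L)$ has a coefficient of modulus
\begin{equation}
\kappa_{\rm eff}=|V_{cs}|\left|\tfrac76C_S+2C_T\right|=4.8\,|\kappa| .
\end{equation}

We compare the factorized emission amplitudes of this operator and of the SM one. The decay constant and the form factor cancel by the equations of motion, and
\begin{equation}\label{r}
r=\frac{m_K^2}{(m_s+m_u)(m_c-m_d)}\;\frac{\kappa_{\rm eff}}{G\,|V_{cd}V_{us}|\,a_1}\approx6.4\,|\kappa|\,(1\ {\rm TeV})^2 .
\end{equation}
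Here $G=2\sqrt2G_F=33\ {\rm TeV}^{-2}$ and $a_1=1.05$. The masses at 2 GeV are $m_{u,d,s}=2.2,\ 4.7,\ 93.5$ MeV and $m_c=1.09$ GeV. Running and the chiral factor together enhance the amplitude by a factor of 11, so $|\kappa|=0.03\ {\rm TeV}^{-2}$ is enough for (\ref{target}). Eq.~(\ref{r}) omits annihilation. This is not helicity suppressed for $O_S$ and can supply a strong phase, so we leave $\delta$ free.

There are two short-distance contributions to the mixing. The first has $n=0$ and comes from the boxes with two scalars. With massless internal quarks they give
\begin{equation}\label{box}
{\cal H}_{\rm box}=\frac{|h_u|^4+|h_d|^4}{128\pi^2M^2}\;\xi^2\,(\bar q_L\gamma^\mu q'_L)^2+h.c.
\end{equation}
For $Q_s$ the flavours are $(q,q')=(u,c)$, with $|\xi|=|V_{us}V_{cs}|$, and there is no such box for kaons. For $Q_c$ they are $(d,s)$, with $|\xi|=|V_{cd}V_{cs}|$, and there is none for charm. No term of order $|h_u|^2|h_d|^2$ appears, since for given external quarks the two couplings involve different components of $\Phi$. For charm,
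\begin{equation}
x_{\rm box}=\frac{2}{3\Gamma}\,f_D^2m_DB\;\frac{(|h_u|^4+|h_d|^4)|\xi|^2}{128\pi^2M^2},
\end{equation}
where $f_D=212$ MeV, and $B\approx0.6$ is the bag parameter including the running.

The second contribution has $n=1$ and contains a $W$. By (i) its coefficient is of order $G\kappa_{\rm eff}m_dm_cL/16\pi^2$, with $L=\ln(M_W^2/m_c^2)\approx8$. Using the vacuum saturation value $f_D^2m_D^3/4m_c^2$ for the scalar matrix element in $M_{12}$, we estimate
\begin{equation}\label{xW}
x_W\sim5\cdot10^{-4}\,r .
\end{equation}
This is an order of magnitude below the unavoidable effect (\ref{floor}).

\subsection{Kaon mixing, $\varepsilon'$ and the $\Delta I=1/2$ rule}

Beyond perturbation theory, the quark condensate can replace the factor $m_u$ in (\ref{rule}). Effects of this kind are known in charm mixing, and tree-level charm exchange is known in the neutron dipole moment \cite{BU}. We now show that chiral symmetry still suppresses the kaon amplitudes.

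Because $O_S$ and $O_T$ are antisymmetric in $u_R$ and $d_R$, they belong to a triplet of $SU(3)_R$. The SM operators are singlets of this group. The time-ordered product of the new DCS operator with the conjugate CF operator is therefore also a triplet. All its intermediate states carry charm, so it has no Goldstone pole and maps onto local terms of the chiral Lagrangian.

Terms with no derivatives or masses are functions of the Goldstone matrix $\Sigma\in SU(3)$. By the Peter--Weyl theorem, the only such functions in a right-handed triplet are linear in the elements of $\Sigma$ or $\Sigma^\dagger$. These change strangeness by at most one unit. Hence {\it the $\Delta S=2$ amplitude from charm exchange is $O(m_K^2)$ and vanishes in the chiral limit}, to all orders in $\alpha_s$ and $1/N_c$. The $RR$ operator has no such protection, because $\bar u_R\bar d_Rs_R$ contains a sextet and $(\Sigma_{ds})^2$ is allowed.

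We can only estimate the remaining term. Contracting the charm fields at tree level gives
\begin{equation}
i\!\int\! d^4x\,e^{iqx}\langle0|T\,\bar u_Rc_L(x)\;\bar c_L\gamma^\mu u_L(0)|0\rangle=q^\mu\Pi,\qquad|\Pi|\approx\frac{|\langle\bar uu\rangle|}{2(m_c^2-q^2)} .
\end{equation}
The two kaons attach, in either order, to $\bar d_Rs_L$ and to the divergence of $\bar d_L\gamma^\mu s_L$. The matrix elements are $f_Km_K^2/2(m_s+m_d)$ and $f_Km_K^2/2$. Thus
\begin{equation}
|M_{12}^K|\approx G\,|V_{cs}V_{ud}\,a_2|\,\kappa_{\rm eff}\;\frac{|\langle\bar uu\rangle|\,f_K^2m_K^3}{8(m_c^2-m_K^2)(m_s+m_d)} .
\end{equation}
The coefficient $a_2$ is the colour-suppressed SM coefficient. We let it absorb the non-factorizable terms and give it its natural size, $|a_2|=1/N_c$. We take $f_K=156$ MeV, $|\langle\bar uu\rangle|=(272\ {\rm MeV})^3$, and $m_c=1.27$ GeV in the propagator. Then (\ref{r}) gives $|M_{12}^K|\approx1.3\cdot10^{-15}|a_2|\,r$ GeV, or
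\begin{equation}\label{eps}
|\delta\varepsilon|\approx0.09\,r|\sin\phi|,\qquad\frac{|\delta\Delta m_K|}{\Delta m_K}\approx0.25\,r|\cos\phi| .
\end{equation}
The perturbative term in (ii) is about twenty times smaller. Allowing a 20\% shift in $\varepsilon$, in line with its theoretical uncertainty \cite{LS}, we find
\begin{equation}\label{bound}
r|\sin\phi|\lesssim5\cdot10^{-3},\qquad|A_D|\lesssim10^{-2}.
\end{equation}
This limit scales as $1/|a_2|$. It is comparable with the experimental error in (\ref{data}).

We turn to $K\to\pi\pi$. For $Q=Q_s$, the operator $O_S$ contains $V_{us}^*$ times
\begin{equation}\label{dens}
(\bar u_Rs_L)(\bar d_Ru_L)-(\bar u_Ru_L)(\bar d_Rs_L).
\end{equation}
This is the $\Delta I=1/2$ density $\times$ density operator of Ref.~\cite{DG}. By the argument above, at $O(p^0)$ it is represented by a single off-diagonal element of $\Sigma$, as is its tensor partner. Such a weak mass term is a total divergence and does not contribute on shell \cite{FKW}. {\it Its $K\to\pi\pi$ amplitude therefore starts at $O(p^2)$.}

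At large $N_c$ this can be read off from Ref.~\cite{ABG}, where the two terms of (\ref{dens}) have equal matrix elements. The master formula for $\varepsilon'/\varepsilon$ \cite{master} gives a further check. Up to parity and conjugation, (\ref{dens}) is $O^u_{SLL}+\frac12\tilde O^u_{SLL}+\frac18\tilde O^u_{TLL}$, and the tabulated coefficients cancel: $74-15.6/2-509/8\approx3$.

For a matrix element of QCD penguin size, about $0.06\ {\rm GeV}^3$, we estimate
\begin{equation}\label{A0}
|\delta A_0/A_0|\sim0.03\,r,\qquad|\delta(\varepsilon'/\varepsilon)|\sim0.4\,r|\sin\phi| .
\end{equation}
These models therefore do not explain the $\Delta I=1/2$ rule.

For $Q=Q_c$, the operator (\ref{dens}) is absent at tree level, and (iii) applies. The leading $\Delta S=1$ effect comes from the last term of (\ref{Heff}), which carries only the CKM phase. For $|h_d|\ll|h_u|$ it is a multiple of the operator $\tilde O^u_{VLR}$ of Ref.~\cite{master}, with a Fierz factor $\frac12$. That operator has the coefficient $-436$ in the master formula, so
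\begin{equation}\label{epsp}
|\delta(\varepsilon'/\varepsilon)|\approx218\,|h_u|^2\,|\Im m(V_{cs}^*V_{cd})|\left(\frac{1\ {\rm TeV}}{M}\right)^2,
\end{equation}
where $|\Im m(V_{cs}^*V_{cd})|=1.4\cdot10^{-4}$.

\subsection{Two examples}

Table 1 gives two sets of couplings for $M=200$ GeV. Example A reaches (\ref{target}) and conserves CP. By (\ref{A0}), its phase must stay below about $10^{-2}$. Example B has a maximal phase and saturates (\ref{bound}). Neither relies on a cancellation between different contributions.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & A & B\\
\hline
$Q$ & $Q_s$ & $Q_c$\\
$|h_u|,\ |h_d|$ & $0.035,\ 0.035$ & $0.02,\ 0.0015$\\
$\phi$ & $0$ & $\pi/2$\\
\hline
$r$ & $0.20$ & $0.005$\\
$|A_D|$ & $0$ & $10^{-2}|\sin\delta|$\\
$x_{\rm box}$ & $6\cdot10^{-5}$ & $0$\\
$x_W$ & $10^{-4}$ & $2\cdot10^{-6}$\\
$|\delta\Delta m_K|/\Delta m_K$ & $0.05$ & $<10^{-3}$\\
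$|\delta\varepsilon|$ & $10^{-5}$ & $4\cdot10^{-4}$\\
$|\delta(\varepsilon'/\varepsilon)|$ & $<10^{-4}$ & $3\cdot10^{-4}$\\
\hline
\end{tabular}
\caption{Estimates from eqs.~(\ref{AD}), (\ref{r})--(\ref{xW}), (\ref{eps}), (\ref{A0}) and (\ref{epsp}). The CP violating entries of A come from the CKM phase.}
\end{table}

The shifts of $\varepsilon'/\varepsilon$ are below the lattice uncertainty of about $8\cdot10^{-4}$ \cite{RBC}. In B, the operator behind (\ref{epsp}) also changes $\Re e\,A_2$ by about 3\%, again within the lattice error. The long-distance term (\ref{floor}) is about $10^{-3}$ in A, where it conserves CP. In B it is about $2\cdot10^{-5}$, below the errors on $x_{12}\phi^M$ and $y_{12}\phi^\Gamma$ in (\ref{mix}).

The doublet decays into two jets and is too heavy to appear in top decays. Its pair production is electroweak, so the relevant collider constraint is single production. The cross section of a narrow resonance is proportional to $(2J+1)\Gamma_{ij}$ times the parton luminosity. This factor is $3g_q^2M/4\pi$ for a $Z'$ with universal coupling $g_q$, and $3|h|^2M/16\pi$ for each channel of $\Phi$.

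Up to Cabibbo suppressed terms, the channels of $\Phi$ add up to the luminosity $(u+\bar u+d+\bar d)\otimes(s+c)$. We take $s=\bar s$ and $c=\bar c$, both smaller than the $u$ and $d$ quark and antiquark densities. Then $(u-s)\otimes(\bar u-s)\ge0$, which gives $(u+\bar u)\otimes s\le u\otimes\bar u+s\otimes\bar s$. Adding the four inequalities of this type,
\begin{equation}
(u+\bar u+d+\bar d)\otimes(s+c)\le2\sum_{q=u,d,s,c}q\otimes\bar q .
\end{equation}
The doublet is thus produced no more often than a $Z'$ with $g_q=|h|/\sqrt2$, which is $0.025$ in A. The CMS limits, the strongest between 50 and 250 GeV, range from $g_q=0.03$ to $0.13$ \cite{CMS}. Assuming similar acceptances, both examples are allowed.

Finally, suppose that the alignment holds at a higher scale $\Lambda$ rather than at $M$, and let $\ell=\ln(\Lambda/M)$. The running of $Y_d$ contains the term $-\frac32Y_uY_u^\dagger Y_d/16\pi^2$. It rotates $d_R$ into $s_R$ by an angle
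\begin{equation}
\theta_R=\frac{3y_t^2}{16\pi^2}\,V_{ts}^*V_{td}\,\frac{m_d}{m_s}\,\ell,\qquad|\Im m\,\theta_R|\approx10^{-7}\,\ell .
\end{equation}
In B, neutral exchange then generates $(\bar s_Ld_R)(\bar s_Rd_L)$ with a coefficient of modulus $|h_d^2V_{cs}V_{cd}\theta_R|/M^2$. Its matrix element in $M_{12}^K$ is about $0.2\ {\rm GeV}^3$ including the running, so $|\delta\varepsilon|\approx6\cdot10^{-5}\,\ell$. This is acceptable for $\Lambda$ of tens of TeV.

In A, the same operator also needs a radiative admixture of $d_L$ in $Q_s$, of order $3\cdot10^{-6}\,\ell$, and is negligible. This is the reason for choosing $Q_s$ when the amplitude is large. The analogous rotation of $u_R$ into $c_R$ is of order $(m_u/m_c)|V_{us}|(|h_u|^2+|h_d|^2)\,\ell/16\pi^2$. It changes $x_{12}$ by an amount of order $10^{-5}\,\ell$.

\section{Conclusions}

Exactly three bosons generate the $LR$ operator $\bar u_R\bar d_RQQ$ at tree level: a triplet diquark, a colour-octet doublet and a colourless doublet. For each of them, the new phase is accompanied by $m_d$ in $\Delta C=2$ and by $m_u$ in $\Delta S=2$ amplitudes, to all orders in perturbation theory. The non-perturbative charm-exchange contribution to kaon mixing vanishes in the chiral limit.

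The colourless doublet gives a DCS amplitude of strength $10^{-2}G_F$ under present flavour and collider constraints, contrary to the classification of Ref.~\cite{BN}. This is about ten times the effect found in Ref.~\cite{DFR}. Its short-distance charm mixing is one to two orders of magnitude below that in the example of Ref.~\cite{DG}.

Two hopes of Ref.~\cite{DG} are not realized. The operator does not explain the $\Delta I=1/2$ rule, and the large amplitude cannot also carry a large phase. By our estimate, $\varepsilon$ limits the direct CP asymmetry to about 1\%, and a lattice calculation would be needed to make this number firm. An asymmetry of that size is at the present sensitivity, so it should be left free in fits of charm mixing. The same doublet can be sought directly as a low-mass dijet resonance.

\end{document}
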